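\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\proofof}[1]{\medskip\noindent{\small\bf Proof of #1:}}

\begin{document}
\title{Nullity and nonpositive extrinsic curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A submanifold $M^n$ of the unit sphere $\Sp^{n+p}$ has {\it nonpositive
extrinsic curvature} if its sectional curvature satisfies $K\leq 1$. Great
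spheres are the obvious complete examples, and the flat Clifford torus
$T^n\subset\Sp^{2n-1}$ shows that there are others in codimension $n-1$.
The problem of finding the codimensions in which only great spheres occur
goes back to the work of Ferus (\cite{fe1}) and Borisenko (\cite{bo1}).

The usual approach has two steps. The first is a pointwise lower bound for
the index of relative nullity $\nu$, i.e., the dimension of the kernel of
the second fundamental form. Borisenko found a bound quadratic in $p$, and
Florit improved it in \cite{fl} to the optimal one, $\nu\geq n-2p$. The
second step is global. Ferus proved that if a complete submanifold is not
totally geodesic, then the minimum of $\nu$ is at most
$$
\nu_n=\max\{k:\rho(n-k)\geq k+1\},
$$
where $\rho$ is the Radon--Hurwitz function. This leads to the best result
we are aware of, due to Florit: a complete submanifold with $K\leq1$ is
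totally geodesic provided that
$$
2p<n-\nu_n;
$$
see \cite{fl}, and \cite{cf} for a recent treatment. The correction $\nu_n$
is unbounded, and the question remained whether it is really needed. For
hypersurfaces, Okayasu showed in \cite{ok} that it is not when $n\geq4$,
while for $n=3$ Cartan's minimal isoparametric hypersurface is an
exception.

\vskip .2cm

We answer this question in every codimension, and include the case $n=2p$,
where the pointwise estimate provides no nullity at all. Manifolds are
always assumed to be connected.

\begin{main}\label{t:sphere}
Let $f\colon M^n\to\Sp^{n+p}$, $n\geq4$, be an isometric immersion of a
complete Riemannian manifold with $K\leq1$. If $2p\leq n$, then $f$ is
totally geodesic.
\end{main}

For $n=15$, for instance, this extends the known range from $p\leq3$ to
$p\leq7$. We will see that a homogeneous $M^5\subset\Sp^8$ also has
$K\leq1$. Hence, for $p=1,2,3$, the largest dimension of a complete example
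that is not totally geodesic is exactly $3,3,5$, respectively. For
$p\geq4$ this dimension lies between $p+1$ and $2p-1$, and we do not
determine its exact value.

\vskip .2cm

The reason behind Theorem \ref{t:sphere} turns out to be intrinsic. The
{\it $1$--nullity} of a Riemannian manifold at a point $x$ is the subspace
$$
\{T\in T_xM: R(X,Y)T=\la Y,T\ra X-\la X,T\ra Y,\ \ \forall\, X,Y\in T_xM\},
$$
whose dimension we denote by $\mu(x)$. For a submanifold of the sphere it
contains the relative nullity. If $M^n$ is complete and does not have
constant curvature $1$, Ferus' argument again gives $\min\mu\leq\nu_n$; see
\cite{gg}. We show that $\mu\geq2$ is already incompatible with $K-1$
having a sign, even at a single point of minimal nullity.

\begin{main}\label{t:intr}
Let $M^n$ be a complete Riemannian manifold with $\mu\geq2$ everywhere,
which does not have constant curvature $1$. Then, at each point where $\mu$
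attains its minimum, there are both planes with $K>1$ and planes with
$K<1$.
\end{main}

Under a one--sided curvature bound, the Radon--Hurwitz estimate can thus be
replaced by $1$ in odd dimensions and by $0$ in even dimensions.

\begin{cor}\label{c:intr}
Let $M^n$ be a complete Riemannian manifold with either $K\leq1$ or
$K\geq1$. If $\mu\geq2$ everywhere, or if $n$ is even and $\mu\geq1$
everywhere, then $M^n$ has constant curvature $1$.
\end{cor}

For submanifolds this yields a statement in which the codimension plays no
role.

\begin{cor}\label{c:extr}
Let $f\colon M^n\to\Sp^{n+p}$ be an isometric immersion of a complete
Riemannian manifold with $K\leq1$. If $\nu\geq2$ everywhere, or if $n$ is
even and $\nu\geq1$ everywhere, then $f$ is totally geodesic.
\end{cor}

Both corollaries are sharp in every odd dimension $n\geq 3$, and both fail
without the curvature assumption. Since Theorem \ref{t:intr} does not
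involve the Codazzi equation, it also applies to ambient spaces of variable
curvature, a situation that Borisenko studied in small codimension in
\cite{bo2}.

\begin{cor}\label{c:amb}
Let $M^n$ be a complete Riemannian manifold with $K\leq1$ that admits an
isometric immersion into a Riemannian manifold $N^{n+p}$ with $K\geq1$. If
$n\geq2p+2$, then $M^n$ has constant curvature $1$.
\end{cor}

Ferus' bound only uses that the splitting tensors of the nullity form a
linear family of endomorphisms without real eigenvalues. But the second
Bianchi identity also ties these endomorphisms to the curvature tensor.
When $K-1$ has a sign, we will see that this reduces any two of them, on a
suitable subspace, to a pair of anticommuting complex structures. Averaging
the sectional curvature over the unit quaternions then produces two numbers
of opposite signs.

\medskip

In Section 1 we recall the facts about nullity distributions that we need.
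In Section 2 we study the endomorphisms that are compatible with an
algebraic curvature tensor, and in Section 3 we carry out the averaging
argument and prove Theorem \ref{t:intr}. Section 4 contains the
applications to submanifolds, including Theorem \ref{t:sphere}. The
examples showing sharpness are described in Section 5.

\section{Preliminaries}

By a {\it curvature tensor} on a finite dimensional real vector space $V$
we mean a $4$--linear form $S$ with the symmetries of the Riemann tensor,
including the first Bianchi identity. No inner product on $V$ is required.
We also regard $S$ as a symmetric bilinear form on $\Lambda^2V$, and write
$$
S(X\wedge Y,Z\wedge W)=S(X,Y,W,Z),\qquad k(X,Y)=S(X,Y,Y,X).
$$
We say that $S$ is {\it nonpositive} if $k\leq0$, and set
$\ker S=\{T\in V:S(T,\cdot,\cdot,\cdot)=0\}$. The following fact is
standard.

\begin{lemma}\label{l:ker}
If $S$ is nonpositive and $k(T,Y)=0$ for all $Y\in V$, then $T\in\ker S$.
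\end{lemma}
\begin{proof}
For each $Y$, the semidefinite quadratic form $k(\cdot,Y)$ vanishes at $T$,
and so $S(T,Y,Y,\cdot)=0$. Therefore $S(T,Y,Z,W)$ is totally skew symmetric
in $Y,Z,W$, and it vanishes by the Bianchi identity.
\end{proof}

On a Riemannian manifold $M^n$ we will use the curvature tensor
\begin{equation}\label{e:S}
S(X,Y,Z,W)=\la R(X,Y)Z,W\ra-\la Y,Z\ra\la X,W\ra+\la X,Z\ra\la Y,W\ra.
\end{equation}
Its kernel is the $1$--nullity, it is nonpositive precisely when $K\leq1$,
and it satisfies the second Bianchi identity.

Let $\Delta$ be either the $1$--nullity of $M^n$, or the relative nullity
of an isometric immersion of $M^n$ into the unit sphere. On the open set
$U$ where its dimension is minimal, $\Delta$ is a smooth integrable
distribution with totally geodesic leaves, and these leaves are complete
when $M^n$ is; see \cite{ma} and \cite{fe2}. The {\it splitting tensor}
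assigns to each $T\in\Delta$, linearly, the endomorphism of $\Delta^\perp$
given by
$$
C_TX=-(\nabla_XT)_{\Delta^\perp}.
$$
Along a unit speed geodesic $\gamma$ in a leaf, $C=C_{\gamma'}$ solves the
Riccati equation $C'=C^2+I$. A real eigenvalue would make the solution blow
up in finite time, and this gives the basic observation in \cite{fe1}; see
also \cite{gg}.

\begin{proposition}\label{p:ferus}
If $M^n$ is complete, then $C_T$ has no real eigenvalues, for all $x\in U$
and $0\neq T\in\Delta(x)$. In particular, if $\Delta\neq0$ on $U$, then
$\Delta^\perp$ has even dimension.
\end{proposition}

\subsection{Nonpositive extrinsic curvature}

For an isometric immersion $f\colon M^n\to N^{n+p}$ with second fundamental
form $\alpha$, we set
$$
K_\alpha(X,Y)=\la\alpha(X,X),\alpha(Y,Y)\ra-\|\alpha(X,Y)\|^2.
$$
By the Gauss equation, for $X,Y$ orthonormal this is the difference between
the sectional curvatures of $M^n$ and $N^{n+p}$. We will use the following
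two results, due to Florit (\cite{fl}) and to Florit and Zheng
(\cite{fz}), respectively.

\begin{theorem}\label{t:fl}
At any point where $K_\alpha\leq0$ one has $\nu\geq n-2p$.
\end{theorem}

\begin{theorem}\label{t:fz}
Let $F\colon L^m\to\R^{m+p}$ be an isometric immersion of a Riemannian
manifold with $K\leq0$, and assume that $\nu=m-2p$ everywhere. Then, on an
open dense subset, $F$ is locally a product $F_1\times\dots\times F_p$ of
$p$ Euclidean hypersurfaces $F_i\colon L_i^{m_i}\to\R^{m_i+1}$.
\end{theorem}

\section{Compatible endomorphisms}

Let $S$ be a curvature tensor on $V$. An endomorphism $C$ of $V$ is called
{\it compatible} with $S$ if
\begin{equation}\label{e:comp}
S(X,Y,CZ,W)+S(Y,Z,CX,W)+S(Z,X,CY,W)=0
\end{equation}
for all $X,Y,Z,W\in V$. The compatible endomorphisms form a vector space,
which contains the identity by the Bianchi identity. We denote by $\hat C$
the endomorphism of $\Lambda^2V$ given by
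$\hat C(X\wedge Y)=CX\wedge Y+X\wedge CY$.

For symmetric tensors, this notion was studied by Mantica and Molinari as
an extension of the work of Derdzi\'nski and Shen on Codazzi tensors
(\cite{ds}). They showed in \cite{mm} that such tensors form a Jordan
algebra. Since our endomorphisms will have no real eigenvalues, we give a
proof that does not use symmetry.

\begin{lemma}\label{l:jordan}
If $C$ and $D$ are compatible with $S$, then:
\begin{enumerate}[a)]
\item $S(\hat C\xi,\eta)=S(\xi,\hat C\eta)$, for all
$\xi,\eta\in\Lambda^2V$;
\item $S(CX,CY,Z,W)=S(X,Y,CZ,CW)$, for all $X,Y,Z,W\in V$;
\item $CD+DC$, $CDC$ and all real polynomials in $C$ are compatible with
$S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following $4$--linear forms in $X_1,\dots,X_4$,
$$
a=S(X_1,X_2,X_3,X_4),\quad b=S(X_2,X_3,X_1,X_4),\quad
c=S(X_3,X_1,X_2,X_4),
$$
for which $a+b+c=0$. Let $t_i$ be the operator on $4$--linear forms that
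replaces $X_i$ by $CX_i$. These four operators commute. Each of $a,b,c$ is
invariant under the permutation $(12)(34)$ of the variables, and hence
\eqref{e:comp} gives
$$
t_3a+t_1b+t_2c=0,\qquad t_4a+t_2b+t_1c=0.
$$
Adding these equations we obtain
\begin{equation}\label{e:sum}
(t_3+t_4-t_1-t_2)\,a=0,
\end{equation}
which is part $(a)$. After relabeling the variables, it also reads
$(t_2+t_3-t_1-t_4)\,b=0$.

Eliminating $c$ from the first equation, we have
\begin{equation}\label{e:ab}
(t_3-t_2)\,a+(t_1-t_2)\,b=0.
\end{equation}
We now apply $t_2+t_3-t_1-t_4$ to \eqref{e:ab}. This operator annihilates
$b$, and by \eqref{e:sum} it acts on $a$ as $2(t_3-t_1)$. Therefore,
\begin{equation}\label{e:quad}
(t_3-t_1)(t_3-t_2)\,a=0.
\end{equation}
It follows that $t_1t_2\,a=t_3(t_1+t_2-t_3)\,a=t_3t_4\,a$, which is part
$(b)$.

Finally, \eqref{e:ab} and \eqref{e:quad} yield
$$
t_3^2a+t_1^2b+t_2^2c=(t_3^2-t_2^2)\,a+(t_1+t_2)(t_1-t_2)\,b
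=(t_3-t_2)(t_3-t_1)\,a=0,
$$
so $C^2$ is compatible. By polarization, the same holds for
$C\circ D=CD+DC$. Part $(c)$ follows since $2C^{j+1}=C\circ C^j$ and
$2CDC=C\circ(C\circ D)-C^2\circ D$.
\end{proof}

In the remainder of this section we assume that
\begin{equation}\label{e:ass}
S \text{ is nonpositive},\quad \ker S=0,\quad
J \text{ is compatible with } S,\quad J^2=-I.
\end{equation}
Although $S$ need not be a K\"ahler curvature tensor, its holomorphic
curvature behaves as in the K\"ahler case.

\begin{lemma}\label{l:hol}
One has $k(X,JX)<0$ for all $0\neq X\in V$.
\end{lemma}
\begin{proof}
Let $\bar S$ be the average of $S$ over the circle $\{e^{sJ}:s\in\R\}$. It
is a nonpositive curvature tensor, with
\begin{equation}\label{e:kbar}
\bar k(X,Y)=\frac1{2\pi}\int_0^{2\pi}k(e^{sJ}X,e^{sJ}Y)\,ds.
\end{equation}
The circle acts on $\Lambda^2V$ by $e^{s\hat J}$, and Lemma
\ref{l:jordan} $(a)$ gives
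$S(e^{s\hat J}\xi,e^{s\hat J}\eta)=S(\xi,e^{2s\hat J}\eta)$. Since
$e^{2s\hat J}\hat J$ is the derivative of a periodic function, we conclude
that $\bar S(\cdot,\hat J\eta)=0$ for all $\eta\in\Lambda^2V$. The image of
$\hat J$ contains $JX\wedge JY-X\wedge Y$ and $JX\wedge Y+X\wedge JY$, so
the Bianchi identity gives
$$
\bar S(X,JX,JY,Y)=\bar S(JX,JY,Y,X)+\bar S(X,JY,JX,Y)
=\bar k(X,Y)+\bar k(X,JY).
$$
On the other hand, $\bar k(X,JX)=k(X,JX)$ and
$$
(X+\epsilon Y)\wedge J(X-\epsilon Y)
=X\wedge JX-\epsilon^2\,Y\wedge JY-\epsilon\hat J(X\wedge Y).
$$
Evaluating $\bar S$ on this decomposable bivector we get, for all
$\epsilon\in\R$,
$$
k(X,JX)-2\epsilon^2\left(\bar k(X,Y)+\bar k(X,JY)\right)
+\epsilon^4k(Y,JY)\leq0.
$$
If $k(X,JX)=0$, this forces $\bar k(X,Y)+\bar k(X,JY)\geq0$, and thus
$\bar k(X,Y)=0$, for all $Y$. The integrand in \eqref{e:kbar} is continuous
and nonpositive, so $k(X,Y)=0$ for all $Y$. Hence $X=0$ by Lemma
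\ref{l:ker}.
\end{proof}

We next show that a complex linear compatible endomorphism which is not a
scalar leads to a splitting.

\begin{lemma}\label{l:split}
Suppose that some compatible endomorphism $Q$ commutes with $J$ and does
not lie in the real span of $I$ and $J$. Then there is a subspace
$0\neq V_1\subsetneq V$, invariant under all compatible endomorphisms, such
that the restriction of $S$ to $V_1$ has trivial kernel.
\end{lemma}
\begin{proof}
Regard $V$ as a complex vector space by means of $J$. Since
$2JQ^j=JQ^j+Q^jJ$, all complex polynomials in $Q$ are compatible by Lemma
\ref{l:jordan} $(c)$.

We first claim that $Q$ has at least two complex eigenvalues. Otherwise,
$Q-\lambda I$ would be nilpotent and nonzero for some $\lambda\in\C$, and
one of its powers $N$ would satisfy $N\neq0$ and $N^2=0$. By Lemma
\ref{l:jordan} $(b)$,
$$
k(NX,JNX)=S(NX,NJX,NJX,NX)=S(X,JX,N^2JX,N^2X)=0
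$$
for all $X$, which contradicts Lemma \ref{l:hol}.

Let $V_1$ be a generalized eigenspace of $Q$ and $V_2\neq0$ the sum of the
remaining ones. The projection $P$ onto $V_1$ along $V_2$ is a complex
polynomial in $Q$, so $P$ and $JP$ are compatible. The subspaces
$\Lambda^2V_1$, $V_1\wedge V_2$ and $\Lambda^2V_2$ are mutually
$S$--orthogonal by Lemma \ref{l:jordan} $(a)$, since $\hat P$ acts on them
as $2$, $1$ and $0$.

Take $X,X'\in V_1$ and $Y,Y'\in V_2$. The operator $\widehat{JP}$ sends
$X\wedge Y$ to $JX\wedge Y$, and the latter to $-X\wedge Y$. Thus Lemma
\ref{l:jordan} $(a)$ gives $k(JX,Y)=-k(X,Y)$, and so $k(X,Y)=0$ because $S$
is nonpositive. Moreover, since $S(Y,Y',X,X')=0$, the Bianchi identity
shows that $S(X,Y,Y',X')$ is symmetric in $Y,Y'$, and hence also in $X,X'$.
It therefore vanishes by polarization. Altogether,
\begin{equation}\label{e:split}
S(V_1\wedge V_2,\Lambda^2V)=0,\qquad S(\Lambda^2V_1,\Lambda^2V_2)=0.
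\end{equation}
In particular, the kernel of the restriction of $S$ to $V_i$ is contained
in $\ker S=0$, for $i=1,2$.

Now let $C$ be any compatible endomorphism, and use \eqref{e:comp} with
$Z\in V_1$ and $X,Y,W\in V_2$. By \eqref{e:split} it reduces to
$S(X,Y,(I-P)CZ,W)=0$. Hence $(I-P)CZ=0$, that is, $C$ preserves $V_1$.
\end{proof}

\section{The obstruction to nullity}

In this section we prove Theorem \ref{t:intr} and Corollary \ref{c:intr}.
We begin with the averaging formula, which holds without any assumption on
the sign of $S$. Let $J_1,J_2,J_3=J_1J_2$ be the left multiplications by
the standard imaginary units on the quaternions $\QH$, and let $dq$ be the
Haar probability measure on the group $\Sp^3\subset\QH$.

\begin{lemma}\label{l:av}
If $J_1$ and $J_2$ are compatible with a curvature tensor $S$ on $\QH$,
then
$$
\int_{\Sp^3}k(q,J_3q)\,dq=-\frac12\int_{\Sp^3}k(q,J_1q)\,dq.
$$
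\end{lemma}
\begin{proof}
Set $e_0=1$ and $e_i=J_ie_0$. For each cyclic permutation $(i,j,l)$ of
$(1,2,3)$, define
$$
\omega_i^\pm=e_0\wedge e_i\pm e_j\wedge e_l,\qquad
s_i^\pm=S(\omega_i^\pm,\omega_i^\pm).
$$
One has $\hat J_i\omega_j^+=2\omega_l^+$ and
$\hat J_i\omega_l^+=-2\omega_j^+$. Lemma \ref{l:jordan} $(a)$ for $J_1$
thus gives $s_3^+=-s_2^+$, and for $J_2$ it gives $s_1^+=-s_3^+$. We write
$s=s_1^+=s_2^+=-s_3^+$. Since
$s_i^+-s_i^-=4S(e_0\wedge e_i,e_j\wedge e_l)$, the Bianchi identity says
that
$$
s_1^-+s_2^-+s_3^-=s_1^++s_2^++s_3^+=s.
$$

Right multiplication $r_q$ by $q\in\Sp^3$ is orthogonal and commutes with
each $J_i$. It fixes each $\omega_i^+$, and $\Sp^3$ acts in this way on the
span of the $\omega_i^-$ through the standard representation of $SO(3)$.
Therefore,
$$
q\wedge J_iq=r_q(e_0\wedge e_i)=\tfrac12(\omega_i^++r_q\omega_i^-).
$$
The average of $r_q\omega_i^-$ is zero, and that of
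$S(r_q\omega_i^-,r_q\omega_i^-)$ is $(s_1^-+s_2^-+s_3^-)/3$. So,
$$
\int_{\Sp^3}k(q,J_iq)\,dq=\frac14\left(s_i^++\frac s3\right),
$$
which equals $s/3$ for $i=1$ and $-s/6$ for $i=3$.
\end{proof}

Combining this with the previous section we obtain our main algebraic
result.

\begin{proposition}\label{p:main}
Let $S$ be a nonpositive curvature tensor on $V\neq0$ with $\ker S=0$, and
let $C_1,C_2$ be compatible with $S$. Then $a_1C_1+a_2C_2$ has a real
eigenvalue for some $0\neq(a_1,a_2)\in\R^2$.
\end{proposition}
\begin{proof}
Assume otherwise, and take a counterexample with $\dim V$ minimal. Since
$C_1$ has no real eigenvalues, we can define a complex structure $J$ on $V$
by letting it act as $\sqrt{-1}$, respectively $-\sqrt{-1}$, on the
generalized eigenspaces of $C_1$ in $V\otimes\C$ whose eigenvalue has
positive, respectively negative, imaginary part. By the Chinese remainder
theorem $J$ is a real polynomial in $C_1$, and hence \eqref{e:ass} holds.

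A subspace $V_1$ as in Lemma \ref{l:split} would give a smaller
counterexample by restriction. We conclude that
\begin{equation}\label{e:scalar}
\text{every compatible endomorphism commuting with $J$ lies in }
\R I\oplus\R J.
\end{equation}
This applies to $C_1$, which is not a real multiple of $I$. So
$\R I\oplus\R J=\R I\oplus\R C_1$.

Now decompose $C_2=Q+A$, where
$$
Q=\tfrac12(C_2-JC_2J),\qquad A=\tfrac12(C_2+JC_2J).
$$
Both are compatible by Lemma \ref{l:jordan} $(c)$, $Q$ commutes with $J$,
and $A$ anticommutes with $J$. By \eqref{e:scalar} we have
$A=C_2-aC_1-bI$ for some $a,b\in\R$, and so $A$ has no real eigenvalues.
Again by \eqref{e:scalar}, $A^2=cI+dJ$ for some $c,d\in\R$. Since $A$ is
invertible, commutes with $A^2$ and anticommutes with $J$, we get $d=0$.
Since $A$ has no real eigenvalues, we get $c<0$.

Thus $J_1=J$ and $J_2=A/\sqrt{-c}$ are anticommuting compatible complex
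structures. For $0\neq X\in V$, the span of $X,J_1X,J_2X,J_1J_2X$ is a copy
of $\QH$, and Lemma \ref{l:av} applies to the restriction of $S$ to it. By
Lemma \ref{l:hol}, the integral of $k(q,J_1q)$ is negative. Hence the
integral of $k(q,J_3q)$ is positive, which is impossible since $S$ is
nonpositive.
\end{proof}

\proofof{Theorem \ref{t:intr}}
Let $S$ be given by \eqref{e:S}, and consider $\Delta=\ker S$ on the open
set $U$ where $\mu$ is minimal. For a section $T$ of $\Delta$ and
$X,Y,Z,W\in\Delta^\perp$, differentiating $S(\cdot,\cdot,T,\cdot)=0$ gives
$$
(\nabla_ZS)(X,Y,T,W)=-S(X,Y,\nabla_ZT,W)=S(X,Y,C_TZ,W).
$$
By the second Bianchi identity, the cyclic sum of the left hand side in
$X,Y,Z$ vanishes. In other words, at each $x\in U$ all splitting tensors
are compatible with the restriction of $S$ to $V=\Delta(x)^\perp$. This
restriction has trivial kernel, and $V\neq0$ because $M^n$ does not have
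constant curvature $1$.

Suppose that $K\leq1$ at $x$, or that $K\geq1$ at $x$. Then $S$, or $-S$,
is nonpositive on $V$. Choose linearly independent $T_1,T_2\in\Delta(x)$.
By Proposition \ref{p:main}, $C_{a_1T_1+a_2T_2}$ has a real eigenvalue for
some $(a_1,a_2)\neq0$, which contradicts Proposition \ref{p:ferus}.
\qed

\proofof{Corollary \ref{c:intr}}
If $M^n$ does not have constant curvature $1$, then $\min\mu\leq1$ by
Theorem \ref{t:intr}. If $\min\mu=1$, then $n$ is odd by Proposition
\ref{p:ferus}.
\qed

\section{Applications to submanifolds}

We first deal with the statement in arbitrary codimension, and then use it
to reduce Theorem \ref{t:sphere} to the equality case in Theorem
\ref{t:fl}.

\proofof{Corollary \ref{c:extr}}
By the Gauss equation $\mu\geq\nu$, so Corollary \ref{c:intr} gives
$K\equiv1$, that is, $K_\alpha\equiv0$. Let $\Delta$ be the relative
nullity on the open set $U$ where $\nu$ is minimal, and take
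$0\neq T\in\Delta$. For $X,Y\in\Delta^\perp$ we have
$(\nabla_X\alpha)(Y,T)=\alpha(Y,C_TX)$, and thus the Codazzi equation
yields
$$
\alpha(C_TX,Y)=\alpha(X,C_TY).
$$
The same identity then holds for all polynomials in $C_T$. By Proposition
\ref{p:ferus}, one of these is a complex structure $J$ on $\Delta^\perp$,
as in the proof of Proposition \ref{p:main}. Hence
$\alpha(JX,JX)=-\alpha(X,X)$, and
$$
0=K_\alpha(X,JX)=-\|\alpha(X,X)\|^2-\|\alpha(X,JX)\|^2.
$$
Therefore $\alpha=0$ on $U$. This means that $\min\nu=n$, and so $f$ is
totally geodesic.
\qed

\proofof{Theorem \ref{t:sphere}}
Suppose that $f$ is not totally geodesic, and let $U$ be the open set where
$\nu$ takes its minimum value $\nu_0$. Theorem \ref{t:fl} and Corollary
\ref{c:extr} give
$$
0\leq n-2p\leq\nu_0\leq1,
$$
with $\nu_0=0$ if $n$ is even. For either parity of $n$ we conclude that
$\nu_0=n-2p$. Since $n\geq4$, we also have $p\geq2$.

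Consider the cone
$$
F\colon(0,\infty)\times U\to\R^{n+p+1},\qquad F(t,x)=tf(x),
$$
with the induced metric. Its second fundamental form satisfies
$\alpha_F(\partial_t,\cdot)=0$ and $\alpha_F(X,Y)=t\alpha(X,Y)$ for
$X,Y\in TU$. Thus the cone has $K\leq0$, codimension $p$, and index of
relative nullity
\begin{equation}\label{e:cone}
\nu_0+1=(n+1)-2p\leq2.
\end{equation}
By Theorem \ref{t:fz}, on some open subset $L_1\times\dots\times L_p$ the
cone is a product of hypersurfaces, $F=(F_1,\dots,F_p)$. A Euclidean
hypersurface with $K\leq0$ has at most two nonzero principal curvatures.
Since the relative nullity of $F$ has codimension $2p$, each $F_i$ has
exactly two.

The position vector of a cone is tangent to it, $F=F_*Z$ with
$Z=t\partial_t$. Writing $Z=Z_1+\dots+Z_p$ according to the product, we get
$F_i=F_{i*}Z_i$. Differentiating this equation we obtain
\begin{equation}\label{e:Z}
\nabla_XZ_i=X_i,\qquad \alpha_F(X,Z_i)=0,
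\end{equation}
where $X_i$ is the component of $X$ tangent to $L_i$. The zeros of the
immersion $F_i$ are isolated, so after shrinking the open subset we may
assume that no $Z_i$ vanishes. Then $Z_1,\dots,Z_p$ are linearly
independent vector fields in the relative nullity of $F$. By
\eqref{e:cone}, this leaves only the case $p=2$, $\nu_0=1$.

In this case, set $\varphi=\|Z_1\|^2/\|Z\|^2$ and $T=Z_1-\varphi Z$. The
vector field $T$ is nowhere zero, is orthogonal to $Z$, and lies in the
relative nullity of $F$. Along a slice $\{t\}\times U$, which is homothetic
to $U$, it is thus a section of the relative nullity $\Delta$ of $f$. Take
$0\neq X\in TL_2$ orthogonal to the relative nullity of $F$. Then
$X\in\Delta^\perp$, and \eqref{e:Z} gives
$\nabla_XT=-X(\varphi)Z-\varphi X$ on the cone. Projecting to the slice we
get $C_TX=\varphi X$, in contradiction with Proposition \ref{p:ferus}.
\qed

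\proofof{Corollary \ref{c:amb}}
The curvature assumptions imply that $K_\alpha\leq0$, so $\nu\geq2$
everywhere by Theorem \ref{t:fl}. On a plane that contains a nonzero
relative nullity vector $T$, the sectional curvatures of $M^n$ and
$N^{n+p}$ agree, and hence both are equal to $1$. By Lemma \ref{l:ker},
$T$ lies in the $1$--nullity of $M^n$. Thus $\mu\geq2$ everywhere, and
Corollary \ref{c:intr} applies.
\qed

\section{Examples}

\noindent{\it Example 1: Nullity one in odd dimensions.}

\medskip

On a Sasakian space form of dimension $2m+1\geq3$ with
$\phi$--sectional curvature $c$, the Reeb field lies in the $1$--nullity.
On its orthogonal complement, the tensor \eqref{e:S} is $(c-1)/4$ times the
curvature tensor of $\C P^m$ with holomorphic curvature $4$. The Berger
spheres with $c>1$ and with $-3<c<1$ are therefore compact manifolds with
$\mu\equiv1$, and with $K\geq1$ and $K\leq1$, respectively. So Corollary
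\ref{c:intr} is sharp.

The preimage under the Hopf fibration of the quadratic Veronese embedding
of $\C P^m$ is such a space form with $c=-1$, and the Hopf fibers are
tangent to its relative nullity. It has $K\leq1$ and $\nu\equiv1$, so
Corollary \ref{c:extr} is sharp as well.

\bigskip
\noindent{\it Example 2: Cartan's hypersurfaces.}

\medskip

Cartan's minimal isoparametric hypersurfaces $M^{3d}\subset\Sp^{3d+1}$,
$d=1,2,4,8$, have principal curvatures $\sqrt3,0,-\sqrt3$, each with
multiplicity $d$. For $d=1$ we have $K\leq1$, and hence the assumption
$n\geq4$ in Theorem \ref{t:sphere} is necessary. For $d\geq2$ we have
$\mu\geq\nu=d$, which shows that the curvature bound cannot be dropped from
Corollaries \ref{c:intr} and \ref{c:extr}.

\bigskip
\noindent{\it Example 3: A five--dimensional orbit in $\Sp^8$.}

\medskip

Let $M^5$ be the orbit of $A_0={\rm diag}(1,1,0)$ under the action of
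$SO(3)\times SO(3)$ on real $3\times3$ matrices by left and right
multiplication. It lies in the sphere of radius $\sqrt2$ in $\R^9$, and we
claim that $K_\alpha\leq0$. By homogeneity it suffices to check this at
$A_0$.

For a skew symmetric $2\times2$ matrix $B$ and $u,v\in\R^2$, consider the
curve $\gamma(t)=e^{tX}A_0e^{-tY}$, where
$$
X=\begin{pmatrix}B&-u\\u^t&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&-v\\v^t&0\end{pmatrix},\quad\text{so that}\quad
\xi=\gamma'(0)=\begin{pmatrix}B&v\\u^t&0\end{pmatrix}.
$$
These vectors $\xi$ fill out the tangent space. The normal space in the
sphere consists of the block diagonal matrices whose upper $2\times2$ block
is symmetric and traceless. Taking the normal component of
$\gamma''(0)=X^2A_0-2XA_0Y+A_0Y^2$ we find
$$
\alpha(\xi,\xi)=
\begin{pmatrix}-(uu^t+vv^t)_0&0\\0&2\la u,v\ra\end{pmatrix},
$$
where the subscript denotes the traceless part.

Now regard $u$ and $v$ as complex numbers. The first row of
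$2(uu^t+vv^t)_0$ is then $u^2+v^2$. Hence there is a linear isometry from
the normal space into $L^2([0,2\pi],d\theta/2\pi)$ which takes
$\alpha(\xi,\xi)$ to the function
$$
\re\!\left(e^{2i\theta}(u^2+v^2)\right)+2\,\re(u\bar v)
=\re\!\left(\ell_\theta(\xi)^2\right),\qquad
\ell_\theta(\xi)=e^{i\theta}u+e^{-i\theta}\bar v.
$$
Since $\re(z^2)\re(w^2)-(\re zw)^2=-(\im \bar zw)^2$ for all $z,w\in\C$, we
conclude that
$$
K_\alpha(\xi,\eta)=-\frac1{2\pi}\int_0^{2\pi}
\left(\im\overline{\ell_\theta(\xi)}\,\ell_\theta(\eta)\right)^2d\theta
\leq0.
$$
After rescaling, $M^5$ is a compact submanifold of $\Sp^8$ with $K\leq1$
and $\nu\equiv1$. Here $2p=n+1$, so the inequality $2p\leq n$ in Theorem
\ref{t:sphere} cannot be replaced by $2p\leq n+1$.

\end{document}
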